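# First passage percolation on the complete graph at and beyond the $n^{1/3}$ threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eckhoff, Goodman, van der Hofstad and Nardi found the joint limit law of the weight and hopcount of the optimal path on $K_n$, for edge weights behaving like $E^{s_n}$ with $s_n\to\infty$ and $s_n=o(n^{1/3})$. We treat the remaining range $s_n/n^{1/3}\to c\in(0,\infty]$. The hopcount divided by $n^{1/3}$ has a non-Gaussian limit depending only on $c$, and the whole smallest-weight tree has a compact scaling limit. The optimal path equals the minimum spanning tree path with high probability exactly when $c=\infty$. In particular, their central limit theorem holds if and only if $s_n=o(n^{1/3})$, which proves their conjecture.

## 1. Introduction

### Model and previous results

Give the edges of $K_n$ independent exponential *levels* $X_e$ of mean $n$. The *weight* of $e$ is $f_n(X_e)$, where $f=f_n:(0,\infty)\to(0,\infty)$ is strictly increasing. The weights $E^{s_n}$, with $E$ standard exponential, correspond to $f_n(x)=(x/n)^{s_n}$.

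All paths are self-avoiding, and $|P|$ is the number of edges of $P$. Let $\pi(u,v)$ be the a.s. unique path of least weight (the *geodesic*), and let $d(u,v)$ be its weight. Put
$$W_n=d(1,2),\qquad H_n=|\pi(1,2)|,\qquad T_n=\bigcup_v\pi(1,v).$$
Let $\tau(u,v)$ be the path in the minimum spanning tree (MST). Let $\theta(x)$ be the survival probability of a Poisson$(x)$ branching process, and let $M$ satisfy $\mathbb P(M\le x)=\theta(x)^2$.

Bhamidi and van der Hofstad [7] proved a central limit theorem (CLT) for $H_n$ with weights $E^s$, $s$ fixed. The best result I know for growing $s_n$ is that of Eckhoff, Goodman, van der Hofstad and Nardi [11, Theorem 1.7]. Under their Conditions 1.4–1.6, if $s_n\to\infty$ and $s_n=o(n^{1/3})$, then
$$f_n^{-1}\Big(W_n-\frac{\log(n/s_n^3)}{\lambda_n}\Big)\Rightarrow M,\qquad \frac{H_n-\phi_n\log(n/s_n^3)}{s_n\sqrt{\log(n/s_n^3)}}\Rightarrow N(0,1),\tag{1}$$
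jointly and with independent limits. Here $\lambda_n\asymp1/f_n(1)$ and $\phi_n\sim s_n$, with $\phi_n=s_n$ for the weights $E^{s_n}$.

They also proved that $f_n^{-1}(W_n)\Rightarrow M$ whenever $s_n/\log\log n\to\infty$ [10]. They conjectured that the CLT fails when $s_n/n^{1/3}\to\infty$ [11, Section 1.4.1].

At the other extreme, Addario-Berry, Broutin, Goldschmidt and Miermont [4] proved that the MST, with graph distances divided by $n^{1/3}$ and the uniform probability measure, converges in the Gromov–Hausdorff–Prokhorov (GHP) sense to a compact real tree $\mathscr M$. A crossover at scale $n^{1/3}$, with a universal law for the path length, was predicted from heuristics and simulations in [9, 12, 14].

### New results

We use two assumptions, both implied by the conditions of [11].

**(A)** There is $\delta_0\in(0,1)$ such that for every $R>1$ there is $\kappa>0$ with $f_n(y)\ge e^{\kappa s_n(y-x)}f_n(x)$ for $1-\delta_0\le x\le y\le R$ and all large $n$.

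**(B)** $f_n(x^{1/s_n})/f_n(1)\to x$ for every $x>0$.

**Theorem 1.** *Let $s_n/n^{1/3}\to c\in(0,\infty]$. Assume (A), and also (B) if $c<\infty$. The following limits exist and depend only on $c$.*

1. *$(f_n^{-1}(W_n),\,n^{-1/3}H_n)\Rightarrow(M,\mathcal H_c)$. The variable $\mathcal H_c$ is independent of $M$ and has a density on $(0,\infty)$.*
2. *$\mathbb P(\pi(1,2)=\tau(1,2))\to q(c)$, where $0<q(c)<1$ for $c<\infty$, and $q(\infty)=1$.*
3. *Root $T_n$ at $1$, divide its graph distances by $n^{1/3}$, and give it the uniform probability measure. It converges in law, in the rooted GHP topology, to a compact real tree $\mathscr T_c$.*
4. *Without its root, $\mathscr T_\infty$ has the law of $\mathscr M$. The variable $\mathcal H_\infty$ is distributed as the distance between two independent points sampled from the measure of $\mathscr M$.*

*Moreover, $\max_{u,v}|\pi(u,v)|=O_{\mathbb P}(n^{1/3})$.*

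Section 4 describes explicit variables $\mathcal H_{c,k}$ whose limit as $k\to\infty$ is $\mathcal H_c$. The theorem includes weight laws that do not depend on $n$. For example, $\exp(-3cE^{-1/3})$ has parameter $c$, and $e^{-1/E}$ has parameter $\infty$.

**Corollary 2.**

(a) *Assume the conditions of [11] and $s_n\to\infty$. Then $H_n$ satisfies a CLT, for some centring and scaling, if and only if $s_n=o(n^{1/3})$. The probability that $\pi(1,2)=\tau(1,2)$ tends to $0$ if and only if $s_n/n^{1/3}\to0$, and to $1$ if and only if $s_n/n^{1/3}\to\infty$.*

(b) *The function $q$ and the laws of $\mathcal H_c$ and $\mathscr T_c$ are continuous in $c\in(0,\infty]$. As $c\downarrow0$, we have $q(c)\to0$ and*
$$\frac{\mathcal H_c-3c\log(1/c)}{c\sqrt{3\log(1/c)}}\Rightarrow N(0,1).$$

The main step is to show that, outside a critical Erdős–Rényi component, a typical geodesic follows the MST edge for edge. Following the giant component through a sequence of levels is an idea of Addario-Berry, Broutin and Reed [5]. Approximating by a critical component, and treating the measure by exchangeability, follow [4]. The result (1) is used only for Corollary 2.

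## 2. Preliminaries

Let $G(x)$ be the graph of edges of level at most $x$. It has the law of $G(n,1-e^{-x/n})$. Put
$$\varepsilon_j=j^2n^{-1/3},\qquad x_j=1+\varepsilon_j,\qquad G_j=G(x_j).$$
Let $A_j$ be the largest component of $G_j$, with ties broken by least label, and let $N_j$ be its number of vertices. Let $\mathcal F_j$ be generated by $G_j$ and the levels of its edges. The *surplus* of a connected graph is its number of edges outside a spanning tree. Diameters refer to graph distance.

Call an event depending on $n$ and $k$ **likely** if $\lim_{k\to\infty}\liminf_{n\to\infty}\mathbb P(\text{event})=1$.

### Quoted results

**(F1)** Fix $\eta>0$ and $R>1$. There is $C$ such that, for large $n$ and all $j\ge1$ with $x_j\le R$, the following holds with probability at least $1-Cj^{-2}$: we have $|N_j-\theta(x_j)n|\le\eta\varepsilon_jn$, and every other component of $G_j$ has at most $\eta\varepsilon_jn$ vertices. This is a weak form of [8, Theorem 4], whose error bound is exponentially small in $\varepsilon_j^3n=j^6$.

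We also use three classical facts. First, $\theta(1+\varepsilon)\sim2\varepsilon$. Second, $x(1-\theta(x))\le1-b(x-1)$ on $(1,R]$ for some $b>0$. Third, if $x$ tends to a constant greater than $1$, then with high probability $G(x)$ has one component of size $(\theta(x)+o(1))n$, and all others have size $O(\log n)$.

**(F2)** For fixed $k$, $n^{-2/3}N_k\Rightarrow\zeta_k$, the length of the longest excursion above its past minimum of a Brownian motion with drift $k^2-t$ at time $t$ [6]. With distances divided by $n^{1/3}$ and the uniform measure, $A_k$ converges in the GHP sense ([2] and [4, Section 4.1]). The limit is compact, and its measure has full support, being the image of Lebesgue measure on an interval under a continuous surjection. Consequently, for every $\eta>0$,
$$\lim_{r\to\infty}\liminf_{n\to\infty}\mathbb P\big(r\text{ uniform vertices are }\eta n^{1/3}\text{-dense in }A_k\big)=1.\tag{2}$$
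Our edge probability differs from $1/n+k^2n^{-4/3}$ by $O(n^{-2})$. This changes the law of the graph by $o(1)$ in total variation.

**(F3)** If $m\sim\zeta n^{2/3}$ and $np\to1$, the surplus of $G(m,p)$ conditioned to be connected converges in law [2, 6, 13]. The limit gives $\sigma\ge0$ a probability proportional to $\zeta^{3\sigma/2}\,\mathbb E[(\int_0^1\mathbf e)^\sigma]/\sigma!$, where $\mathbf e$ is a standard Brownian excursion.

**(F4)** Suppose that, in a complete separable metric space, $Z_{n,k}\Rightarrow Z^{(k)}$ for every $k$, and that $\operatorname{dist}(Z_n,Z_{n,k})\le\eta$ is likely for every $\eta>0$. Then $Z^{(k)}$ and $Z_n$ converge in law to the same limit. This follows from completeness of the Prokhorov metric.

The rooted GHP distance is the infimum, over isometric embeddings in a common space, of the sum of the root, Hausdorff and Prokhorov distances. It is complete and separable [1].

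### Two elementary tools

For $1-\delta_0/2\le x\le R$, assumption (A) gives
$$\int_0^xf\le f(x)e^{-\kappa s_n\delta_0/2}+\frac{f(x)}{\kappa s_n}.$$
A level conditioned to be at most $x$ has bounded density. Hence
$$\mathbb E[f(X_e)\mid X_e\le x]\le Cf(x)/s_n.\tag{3}$$

The vertices of $A_j$ span a subtree of the MST, namely the MST of $A_j$. The other MST edges form the MST of the multigraph obtained by contracting $A_j$ to a point. Let $\gamma_j(v)$ be the MST path from $v$ to $A_j$, and call its last vertex $\rho_j(v)$ the *projection* of $v$.

Let $V_1,V_2,\dots$ be independent uniform vertices, independent of the levels. By symmetry, we may replace the vertices $1,2$ by $V_1,V_2$ in Theorem 1. Let $\mathcal O_j$ be generated by the $V_i$, the vertex set of $A_j$, and the levels of all edges with an end outside $A_j$.

**Lemma 3.**

(a) *Given $\mathcal F_j$ and the pattern of equalities among $\rho_j(V_1),\dots,\rho_j(V_r)$, this tuple is uniform among the tuples in $A_j$ with that pattern.*

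(b) *The paths $\gamma_j(V_i)$ are $\mathcal O_j$-measurable. Given $\mathcal O_j$, the graph $A_j$ is $G(N_j,1-e^{-x_j/n})$ conditioned to be connected, with independent levels conditioned to be at most $x_j$.*

*Proof.* (a) Given $\mathcal F_j$, the edges between $A_j$ and its complement have i.i.d. levels. Apply a permutation of $A_j$ to their ends in $A_j$ and to those $V_i$ that lie in $A_j$. This preserves the conditional law and the contracted multigraph, and it applies the same permutation to the projections.

(b) Measurability follows from the description by contraction. The event that $S$ is the vertex set of $A_j$ is the intersection of $\{G_j[S]\text{ is connected}\}$ with an event determined by the edges having an end outside $S$. This gives the conditional law. ∎

## 3. Reduction to the critical window

This section uses only (A) and $\liminf s_nn^{-1/3}>0$. Fix $R\ge2$ and let $J$ be the largest $j$ with $x_j\le R$. Then $J\asymp n^{1/6}$ and $x_J\to R$.

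Positive constants $b,C$ may depend on $R$ and on the sequence $(f_n,s_n)$, but not on $j,k,n$. We always take $n$ large. By (A),
$$f(x_{j+1})\ge e^{bj}f(x_j)\quad(j\le J),\qquad f(x_{j+1})>nf(x_j)\quad(j=J-1,J).\tag{4}$$

Let $\mathcal R_j=\{|N_j-\theta(x_j)n|\le\eta\varepsilon_jn\}$, with $\eta=\eta(R)$ small. Note that $x_{j+2}-x_j\le8\varepsilon_j/j$. By the properties of $\theta$ above, there is $k_0$ such that on $\mathcal R_j$, for $k_0\le j\le J$,
$$b\varepsilon_jn\le N_j\le C\varepsilon_jn,\qquad \mu:=x_{j+2}(1-N_j/n)\le1-b\varepsilon_j.\tag{5}$$

### One layer

We use two kinds of paths in $G_{j+2}$.

- A **$j$-arm** has its last vertex, and no other, in $A_j$. It may have length zero.
- A **$j$-ear** joins two distinct vertices of $A_j$ and uses no other vertex and no edge of $A_j$.

Put $\ell_j=j^{-3/2}n^{1/3}$. For $k\ge4$,
$$\sum_{j\ge k-1}\ell_j\le3k^{-1/2}n^{1/3}.\tag{6}$$

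**Lemma 4.** *Let $k_0\le j\le J$. Condition on $A_j$ and the levels of its edges, and suppose that $\mathcal R_j$ holds.*

(a) *The probability that some $j$-arm has more than $\ell_j$ edges is at most $Cj^{-2}$.*

(b) *Two given vertices of $A_j$ are joined by a $j$-ear with probability at most $Cjn^{-4/3}$.*

(c) *The expected number of vertices that start two different $j$-arms is at most $CN_jj^{-2}$.*

(d) *The expected number of ordered pairs of different $j$-arms that have the same last vertex and whose union is a tree is at most $CN_j^2j^{-7}$.*

*Proof.* Write $A=A_j$, $N=N_j$, $\delta=x_{j+2}-x_j$ and $\chi=(1-\mu)^{-1}$. By (5),
$$\delta\chi\le C/j,\qquad N\chi/n\le C,\qquad \chi^3/n\le Cj^{-6},\qquad \chi^2/N\le Cj^{-6}.$$

Pairs that meet $A$ and are not edges of $A$ belong to $G_{j+2}$ independently, each with probability at most $\delta/n$. The levels within the complement of $A$ are independent of these. They are conditioned only on no component of $G_j$ there outranking $A$, which is a decreasing event for that graph.

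By Harris's inequality, $G_{j+2}$ restricted to the complement is therefore stochastically dominated by $G(n-N,p)$, where $p=1-e^{-x_{j+2}/n}$. All four quantities are increasing, so we may compute in this independent model. Note that $(n-N)p\le\mu$.

(a) Let $h_L$ be the probability that a given vertex of $G(n-N,p)$ starts a path of length $L$. Decomposing by the first step and using Harris's inequality gives
$$1-h_L\ge(1-ph_{L-1})^{n-N}\ge(1-p)^{(n-N)h_{L-1}}=e^{-\mu h_{L-1}}.$$
Since $(1-e^{-y})^{-1}\ge1/y+1/2$, induction and the arithmetic–geometric mean inequality give
$$\frac1{h_L}\ge\frac12\sum_{i=0}^L\mu^{-i}\ge\frac{L+1}2\,\mu^{-L/2}.$$
A union bound over the last edge of the arm bounds the required probability by
$$N\delta\, h_{\lfloor\ell_j\rfloor}\le Cj^{9/2}e^{-b\sqrt j}\le Cj^{-2}.$$

For the other parts we count configurations made of edge-disjoint paths. Summing over its length and its new vertices, each path contributes at most the following factor.

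| Path | Factor |
|---|---|
| Outside $A$, with one end given (length zero allowed) | $\chi$ |
| Outside $A$, with two distinct ends given | $C\chi/n$ |
| Arm of positive length, with its last vertex given | $\delta\chi$ |
| Arm with its first vertex given, outside $A$ | $N\delta\chi/n$ |

(b) The expected number of ears is at most $\delta/n+\delta\chi\cdot\delta/n\le Cjn^{-4/3}$.

(c) Let $P\ne Q$ be arms from $u$, and let $z\notin A$ be the end of their common initial segment. Follow $Q$ from $z$ until it next meets $P\cup A$, at $z'$.

If $z'\in A$, we obtain a path from $z$ to $u$ and two arms from $z$, all edge-disjoint. The expected number of these configurations is at most
$$n\chi(N\delta\chi/n)^2\le CNj^{-2}.$$
Otherwise we obtain an arm from $z'$, two paths from $z'$ to $z$, and a path from $z$ to $u$, all edge-disjoint. Their expected number is at most
$$N\delta\chi\cdot\chi\cdot(C\chi/n)\cdot\chi\le CNj^{-7}.$$

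(d) The two arms share a final segment and are otherwise disjoint. Separating the cases where this segment has positive or zero length gives the bound
$$N\delta\chi^3+N\big(2\delta\chi+(\delta\chi)^2\big)\le CN\delta\chi^3\le CN^2j^{-7}.\qquad∎$$

### Control of all geodesics

**Proposition 5.** *The event $\mathcal E$ that the following all hold is likely.*

- **(E1)** *For $k-1\le j\le J$: $\mathcal R_j$ holds, $A_j\subset A_{j+1}$, and every $j$-arm has at most $\ell_j$ edges.*
- **(E2)** *For $k-1\le j\le J$ and all $u,v\in A_j$, the geodesic $\pi(u,v)$ is a path in the graph $A_{j+1}$.*
- **(E3)** *Every geodesic that avoids $A_{k-1}$ has at most $7k^{-1/2}n^{1/3}$ vertices.*

*Proof.* **(E1).** Sum the error bounds in (F1) and Lemma 4(a). The inclusion holds because, for $\eta$ small, $N_j$ exceeds the size of the second largest component of $G_{j+1}$.

**(E2).** On (E1), every vertex of $A_{j+1}$ starts a $j$-arm inside $A_{j+1}$. So $\operatorname{diam}A_{j+1}\le\operatorname{diam}A_j+2\ell_j$. Apply this with a large fixed $k'$ in place of $k$, and use (6) and the tightness of $n^{-1/3}\operatorname{diam}A_{k'}$ from (F2). Letting $k\to\infty$ and then $k'\to\infty$ shows that it is likely that
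$$\operatorname{diam}A_j\le jn^{1/3}\quad\text{for all }k-1\le j\le J.\tag{7}$$

Call $u,v\in A_j$ *remote* if every path between them in $A_j$ has weight greater than $f(x_{j+1})$. Condition on the unweighted graph $A_j$, and suppose that its diameter is at most $jn^{1/3}$. By (3), a fixed path with fewest edges from $u$ to $v$ has expected weight at most $Cjf(x_j)$. By (4) and Markov's inequality, the pair is remote with probability at most $Cje^{-bj}$.

Let $\mathcal B_j$ be the event that a $j$-ear joins a remote pair. By Lemma 4(b),
$$\mathbb P\big(\mathcal B_j\cap\mathcal R_j\cap\{\operatorname{diam}A_j\le jn^{1/3}\}\big)\le C(\varepsilon_jn)^2\cdot je^{-bj}\cdot jn^{-4/3}=Cj^6e^{-bj}.$$
With (7), it is therefore likely that no $\mathcal B_j$ with $k-1\le j\le J$ occurs. Assume this and (E1).

Let $u,v\in A_j$. Since $d(u,v)\le nf(x_J)$, (4) shows that all levels on $\pi(u,v)$ are below $x_{J+1}$. Suppose the highest level lies in $(x_{i+1},x_{i+2}]$ with $j\le i\le J-1$. Both $u$ and $v$ lie in $A_i$. So the highest edge belongs to a subpath between consecutive visits to $A_i$, and this subpath is an $i$-ear. It is a geodesic of weight greater than $f(x_{i+1})$, so its ends are remote. This contradiction proves (E2).

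**(E3).** Assume (E1) and (E2). First let $P$ be a geodesic that avoids $A_{k-1}$ and has both ends in $A_J$. Let $i\ge k$ be least such that $P$ meets $A_i$. For $i\le j\le J$, let $P_j$ be the part of $P$ between its first and last visits to $A_j$.

For $j<J$, (E2) puts $P_{j+1}$ in $G_{j+2}$, so it consists of $P_j$ and two $j$-arms. The path $P_i$ lies in $A_{i+1}$ and avoids $A_{i-1}$. A path with fewest edges in $A_{i+1}$ from $P_i$ to $A_{i-1}$ splits $P_i$ into two pieces and extends each to an $(i-1)$-arm. Thus $|P_i|\le2\ell_{i-1}$, and (6) gives
$$|P|\le6k^{-1/2}n^{1/3}.$$

It remains to show that, with high probability, every geodesic avoiding $A_J$ has $O(\log^2n)$ vertices. Put $A=A_{J-1}$ and condition on $\mathcal F_{J-1}$. We may assume that $A$ has at least $bn$ vertices and that the other components of $G_{J-1}$ have size $O(\log n)$. Call the edges outside $G_{J-1}$ *fresh*, and call $u$ *near* $v$ if $d(v,u)<d(v,A)$.

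Run Dijkstra's algorithm from $v\notin A$ until it reaches $A$. Given the tree built so far and its levels, the fresh edges from an explored vertex $u$ to unexplored vertices $w$ have i.i.d. levels, independent of the other levels. Indeed, each is conditioned only on $d(v,u)+f(X_{uw})$ exceeding the current radius.

All edges from $u$ to $A$ are fresh. So each fresh edge added by the algorithm enters $A$ with conditional probability at least $b$. By a union bound, with high probability every such run uses $O(\log n)$ fresh edges, and hence visits $O(\log n)$ components of $G_{J-1}$. Thus every vertex has $O(\log^2n)$ vertices near it.

Now let $\pi(v,w)$ avoid $A_J$. If it has vertices near neither $v$ nor $w$, let $u,u'$ be the first and last of them. Then
$$d(v,A)+d(u,u')+d(w,A)\le d(v,w)\le d(v,A)+nf(x_{J-1})+d(w,A).$$
By (4), $d(u,u')<f(x_J)$. So $\pi(u,u')$ lies in a component of $G_J$ other than $A_J$. With high probability all such components have size $O(\log n)$, which completes the proof. ∎

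### Typical geodesics follow the MST

Let $\pi_k(u,v)$ be the least-weight path within the graph $A_k$. Call a vertex $v$ **good** if

- $v\in A_J$ and $\rho_k(v)\in A_{k-1}$, and
- for every $k\le j<J$, the vertex $\rho_{j+2}(v)$ starts only one $j$-arm.

On $\mathcal E$, every vertex of $A_{k-1}$ is good.

**Proposition 6.**

(a) *On $\mathcal E$, let $v,w$ be good. Then $|\gamma_k(v)|\le3k^{-1/2}n^{1/3}$. If $\rho_k(v)=\rho_k(w)$, then $\pi(v,w)=\tau(v,w)$. Otherwise*
$$\pi(v,w)=\gamma_k(v)\cup\pi_k(\rho_k(v),\rho_k(w))\cup\gamma_k(w).\tag{8}$$

(b) *$\limsup_k\limsup_n\mathbb P(V_1\text{ is not good})\le1-\theta(R)$.*

(c) *The event $D=\{\rho_k(V_1)\ne\rho_k(V_2)\}$ is likely.*

*Proof.* (a) Write $v_j=\rho_j(v)$ and $w_j=\rho_j(w)$. The components are nested, so $v_J=v$ and $\rho_j(v_{j+1})=v_j$. The path $\gamma_k(v)$ is the concatenation of the $j$-arms $\gamma_j(v_{j+1})$ for $k\le j<J$. Thus (6) bounds its length.

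The path $\gamma_j(v_{j+2})$ is the only $j$-arm from $v_{j+2}$. Each of its edges is therefore a bridge of $A_{j+2}$, since otherwise deleting that edge would leave another route to $A_j$. In particular, its subpath $\gamma_j(v_{j+1})$ consists of bridges. The same holds for $w$.

By (E2), both $\pi(v_{j+1},w_{j+1})$ and $\tau(v_{j+1},w_{j+1})$ lie in $A_{j+2}$. Since they have the same ends, they use the same bridges. There are two cases.

- If $v_j=w_j$, the MST path consists entirely of bridges, so the two paths coincide.
- If $v_j\ne w_j$, the MST path begins with $\gamma_j(v_{j+1})$ and ends with the reversal of $\gamma_j(w_{j+1})$. So does the geodesic, and its remaining part is $\pi(v_j,w_j)$.

Apply this for $j=J-1,\dots,k$, stopping if the first case occurs. Finally, $v_k,w_k\in A_{k-1}$, so (E2) gives $\pi(v_k,w_k)=\pi_k(v_k,w_k)$.

(b) We have $\mathbb P(V_1\notin A_J)\to1-\theta(R)$. By (F1), $N_{k-1}/N_k\to1$ in probability as $n\to\infty$ and then $k\to\infty$. So $\rho_k(V_1)\in A_{k-1}$ is likely, by (E1) and Lemma 3(a).

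Given $\mathcal F_{j+2}$, the vertex $\rho_{j+2}(V_1)$ is uniform on a set of size $N_{j+2}\ge N_j$. By Lemma 4(c), the probability that $\mathcal R_j$ holds and this vertex starts two $j$-arms is at most $Cj^{-2}$. Sum over $j\ge k$.

(c) Suppose that (E1) holds, that $V_1\ne V_2$ both lie in $A_J$, and that $D$ fails. Then for some $k\le j<J$ their projections are distinct in $A_{j+1}$ and equal in $A_j$. The MST paths from those two vertices of $A_{j+1}$ to $A_j$ form a pair counted in Lemma 4(d). By Lemma 3(a) at index $j+1$, this has probability at most $Cj^{-7}$. Hence
$$\limsup_k\limsup_n\mathbb P(D^c)\le2(1-\theta(R)).$$
The event $D$ does not depend on $R$, so we may let $R\to\infty$. ∎

Letting $R\to\infty$ in the same way, we conclude that the following event is likely:
$$D\text{ holds},\qquad (8)\text{ holds for }(V_1,V_2),\qquad |\gamma_k(V_1)|+|\gamma_k(V_2)|\le6k^{-1/2}n^{1/3}.\tag{9}$$

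## 4. Inside the critical window

Fix $k$, $r\ge2$ and $\zeta>0$. Define a finite random network as follows.

1. Sample $\sigma$ from the limit law in (F3).
2. Sample a connected multigraph $K$ of surplus $\sigma$, with $r$ labelled leaves and all other vertices of degree three, with probability proportional to $1/|\operatorname{Aut}K|$. Automorphisms act on half-edges and fix labelled vertices.
3. Give the edges positive lengths $(L_e)$ with joint density proportional to $Le^{-L^2/(2\zeta)}$, where $L=\sum_eL_e$.
4. Given the lengths, take independent Poisson processes $\Pi_e$ of rate $L_e$ on $(-\infty,k^2]$. The *height* of $e$ is $\max\Pi_e$. For $c<\infty$, its *cost* is $\sum_{t\in\Pi_e}e^{ct}$, which has finite conditional mean.

The *MST route* between two leaves is their path in the minimum spanning tree of $K$ for the heights. The *optimal route* is the path of least cost if $c<\infty$, and the MST route if $c=\infty$.

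Take $r=2$ and sample $\zeta$ as $\zeta_k$. Let $\mathcal H_{c,k}$ be the length of the optimal route, and let $q_k(c)$ be the probability that the two routes agree.

For the discrete counterpart, let $\Gamma$ be $G(m,1-e^{-x_k/n})$ conditioned to be connected, with independent levels conditioned to be at most $x_k$. Mark $r$ distinct vertices. Repeatedly delete unmarked leaves, and then suppress unmarked vertices of degree two. Call the resulting multigraph the *kernel*. Each kernel edge represents a path of $\Gamma$. Paths between marked vertices in $\Gamma$ correspond to paths in the kernel.

**Lemma 7.** *Let $m\sim\zeta n^{2/3}$. Under the assumptions of Theorem 1, the following converge jointly in law to their counterparts above: the kernel, its edge lengths divided by $n^{1/3}$, and the routes taken by the geodesics and MST paths of $\Gamma$ between marked vertices.*

*Proof.* The convergence of the kernel is a standard enumeration (compare [3]), which we include. By (F3), we may fix the surplus $\sigma$. Then $\Gamma$ is a uniform connected graph with this surplus.

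Unmarked kernel vertices have degree at least three. Counting degrees shows that the kernel has at most $3\sigma+2r-3$ edges, with equality exactly for the multigraphs in step 2.

Fix a kernel $K$ and integer lengths giving a simple subdivision. The subdivision has $t$ vertices, where $t$ is the total length minus $\sigma-1$. We can label its unmarked vertices and attach a rooted forest in
$$(m-r)_{t-r}\;t\,m^{m-t-1}=m^{m-r-1}\,t\prod_{i=r}^{t-1}(1-i/m)$$
ways. Summing over lengths counts each graph $|\operatorname{Aut}K|$ times.

The product is at most $Ce^{-t^2/(2m)}$, and is asymptotic to $e^{-t^2/(2m)}$ for $t=O(\sqrt m)$. By Riemann summation, $K$ contributes an amount of order $m^{m-r-1}m^{(|E(K)|+1)/2}$. So only kernels with the maximal number of edges survive, and we obtain the laws in steps 2 and 3.

Now condition on the kernel and on lengths asymptotic to $L_en^{1/3}$. The levels have density $1+o(1)$ on $[0,x_k]$. So the points $n^{1/3}(X-1)$ along the kernel edges converge to the independent processes $\Pi_e$. Their maxima converge to the heights, which are a.s. distinct.

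The MST path $P$ is characterised by the following property: for every other path $Q$ with the same ends, the highest edge of $P\triangle Q$ lies in $Q$. Indeed, that edge is the highest on some cycle in $P\triangle Q$, so it is not in the MST. Hence the MST routes converge.

*Case $c<\infty$.* By (B) and monotonicity, $f(1+tn^{-1/3})/f(1)\to e^{ct}$ locally uniformly in $t$. By (3), the edges of level below $1-zn^{-1/3}$ along a kernel edge have expected total weight at most $(CL_ee^{-cz}+o(1))f(1)$. Letting $z\to\infty$, the weights of the kernel edges, divided by $f(1)$, converge to the costs, jointly with the heights.

Given the lengths, the costs are independent. They are also atomless, as one sees by conditioning on all points of $\Pi_e$ but the largest. So distinct routes have distinct costs a.s., and the optimal routes converge.

*Case $c=\infty$.* Let $X_e^*$ be the highest level along the kernel edge $e$. Condition on $X_e^*$ and use (3) and $n^{1/3}/s_n\to0$. This shows that the weight of $e$ is $(1+o_{\mathbb P}(1))f(X_e^*)$.

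For two different kernel edges, (A) shows that the ratio of the larger value of $f(X_e^*)$ to the smaller tends to infinity in probability. By the characterisation above, the geodesics between marked vertices are MST paths with high probability. ∎

The lemma holds for every sequence $m\sim\zeta n^{2/3}$. So it also applies to $A_k$ with uniform marked vertices, jointly with $n^{-2/3}N_k\Rightarrow\zeta_k$.

**Lemma 8.** *Fix $k$, let $U_1$ be uniform in $A_k$, and put $S_k=\bigcup_{v\in A_k}\pi_k(U_1,v)$. Root $S_k$ at $U_1$, divide its distances by $n^{1/3}$, and give it the uniform probability measure. Then $S_k$ converges in law in the rooted GHP topology, to a limit depending only on $c$ and $k$.*

*Proof.* Take further independent uniform vertices $U_2,\dots,U_r$. The graph distance between $U_i$ and $U_{i'}$ in $S_k$ is $|\pi_k(U_1,U_i)\triangle\pi_k(U_1,U_{i'})|$. By Lemma 7, the rescaled space $\{U_1,\dots,U_r\}$ with its empirical measure converges in law. By (F4), it suffices to show that this space approximates $S_k$ as $n\to\infty$ and then $r\to\infty$.

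Let $z\ge1$ be an integer. We claim that a $z$-dense set in a connected graph of surplus $\sigma$ is $(6\sigma+1)z$-dense in every spanning tree.

Fix a vertex $v$. If the whole tree lies within distance $6\sigma z$ of $v$, there is nothing to prove. Otherwise choose $2\sigma+1$ vertices at spacing $3z$ along a tree path starting at $v$. Their tree balls of radius $z$ are disjoint, so one of them contains no end of a deleted edge. That ball is also a ball of the graph, so it meets the dense set. This proves the claim.

The surplus of $A_k$ is tight. By (2) and the claim, the sample approximates $S_k$ in Hausdorff distance. In particular, the covering numbers of $S_k$ at each fixed scale are tight. The law of large numbers, applied to a partition into boundedly many sets of small diameter, gives the approximation in Prokhorov distance. ∎

## 5. Proof of Theorem 1

Let $(U_1,U_2)=(\rho_k(V_1),\rho_k(V_2))$ on $D$. Off $D$, let them be the two least vertices of $A_k$. By Lemma 3(b), given $\mathcal O_k$, the marked graph $(A_k,U_1,U_2)$ is a copy of $\Gamma$ with $m=N_k$.

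### Part 1: weight and hopcount

Put
$$h=n^{-1/3}|\pi_k(U_1,U_2)|,\qquad g=\min\big\{1,\;n^{-1/3}(|\gamma_k(V_1)|+|\gamma_k(V_2)|)\big\}.$$
By (9), it is likely that $n^{-1/3}H_n=g+h$ and $g\le6k^{-1/2}$. By Lemma 7, $h\Rightarrow\mathcal H_{c,k}$. So (F4) shows that $\mathcal H_{c,k}$ has a limit in law $\mathcal H_c$, and that $n^{-1/3}H_n\Rightarrow\mathcal H_c$.

*Density.* Fix $k$ and pass to a subsequence along which $(n^{-2/3}N_k,g)$ converges in law. This pair is $\mathcal O_k$-measurable, so by Lemma 7 it converges jointly with $h$.

Given the limiting pair and $K$, the limit of $h$ equals one of finitely many nonempty sums of the lengths $L_e$, and each such sum has a density. Hence the limit of $g+h$ has a density.

Total variation distance is lower semicontinuous under weak convergence. So the law of $\mathcal H_c$ is within $\limsup_n\mathbb P(n^{-1/3}H_n\ne g+h)$ of a law with a density. Let $k\to\infty$.

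*Weight and independence.* Let $B$ be the highest level on $\tau(V_1,V_2)$. The event $\{B\le x\}$ says that $V_1$ and $V_2$ are connected in $G(x)$. For fixed $x>1$, its conditional probability given all the levels tends in probability to $\theta(x)^2$. Thus $B\Rightarrow M$. Since $f(B)\le W_n\le nf(B)$, assumption (A) gives $f^{-1}(W_n)-B\to0$ in probability.

For fixed $x>1$ and large $n$, the event $\{B\le x\}$ belongs to $\mathcal O_k$. For bounded Lipschitz $\psi$, the variable $\mathbb E[\psi(h)\mid\mathcal O_k]$ is a function of $N_k$. Conditioning first on $\mathcal O_k$ and then on all the levels gives
$$\mathbb E[\psi(h)\mathbf 1_{B\le x}]=\theta(x)^2\,\mathbb E\psi(h)+o(1).$$
Letting $k\to\infty$ proves joint convergence with independent limits.

### Part 2: agreement with the MST

On the event (9), $\pi(V_1,V_2)=\tau(V_1,V_2)$ holds if and only if $\pi_k(U_1,U_2)=\tau(U_1,U_2)$. By Lemma 7 and (F4), the probability of agreement converges to $q(c)=\lim_kq_k(c)$. In particular, $q(\infty)=1$. Now let $c<\infty$.

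*Proof that $q(c)<1$.* For every $\zeta$, with positive probability the two leaves of $K$ are attached to opposite ends of a pair of parallel edges $e,e'$. Choose $\eta>0$ with $e^{-2c\eta}>3/4$. With positive probability both of the following hold.

- The largest point of $\Pi_e$ exceeds $k^2-\eta$, and its other points contribute less than $e^{ck^2}/2$ to the cost.
- The two largest points of $\Pi_{e'}$ lie in $(k^2-2\eta,k^2-\eta)$.

Then the MST route uses $e'$ and the optimal route uses $e$. So $\mathbb P(\pi_k(U_1,U_2)\ne\tau(U_1,U_2)\mid\mathcal O_k)$ converges in law to a strictly positive variable.

On $D$, such a disagreement means that a subpath of $\tau(V_1,V_2)$ is not a geodesic. Since $D\in\mathcal O_k$, choosing $k$ with $\liminf_n\mathbb P(D)\ge1/2$ gives $q(c)<1$.

*Proof that $q(c)>0$.* Call an index $i$ *bad* if $\mathcal E$ fails or $V_i$ is not good. Fix $R$ and then $k$ so that an index is bad with probability at most $1/10$ for large $n$.

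Write $i\sim i'$ if $\rho_k(V_i)$ and $\rho_k(V_{i'})$ are equal or are joined by a path of bridges of $A_k$. This is an equivalence relation. If $i\sim i'$ and neither is bad, then $\pi(V_i,V_{i'})=\tau(V_i,V_{i'})$ by Proposition 6(a).

Call $i\le r$ *lonely* if it is equivalent to no other index in $\{1,\dots,r\}$. We claim that
$$\lim_{r\to\infty}\limsup_{n\to\infty}\mathbb P(1\text{ is lonely})=0.$$
By Lemma 7, a uniform vertex of $A_k$ is separated from all cycles by a kernel edge whose length, divided by $n^{1/3}$, has a positive limit. Take $r_0$ uniform distinct vertices. By (2), with probability tending to one as $n\to\infty$ and then $r_0\to\infty$, the first is closer to one of the others than to any cycle. It is then joined to that vertex by bridges.

By Lemma 3(a), this handles the event that there are at least $r_0$ distinct projections. If there are fewer, then fewer than $r_0$ indices are lonely, so by symmetry this case contributes at most $r_0/r$. The claim follows.

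Fix $r$ so that an index is lonely with probability at most $1/10$ for large $n$. If no equivalence class contains two indices that are not bad, then
$$r\le2\,\#\{\text{bad indices}\}+\#\{\text{lonely indices}\}.$$
By Markov's inequality, this has probability at most $3/10$. Therefore $\binom r2q(c)\ge7/10$.

### Part 3: the tree

In this part all tree distances are divided by $n^{1/3}$. Root $T_n$ at $o=V_1$, and construct $S_k$ from the root $a=\rho_k(o)$. By Lemma 3(a), $a$ is uniform given $\mathcal F_k$, so Lemma 8 applies. By (F4), it suffices to show that $d_{\rm GHP}(T_n,S_k)\le\eta$ is likely for every $\eta>0$.

Let $\nu$ be the image under $\rho_k$ of the uniform measure on all $n$ vertices. Let $\bar\nu$ be the uniform measure on $A_k$.

*Step 1: comparison of $T_n$ with $(S_k,\nu)$.* Suppose that $\mathcal E$ holds and $o$ is good. Proposition 6(a) gives
$$\pi(o,w)=\gamma_k(o)\cup\pi_k(a,w)\quad\text{for all }w\in A_{k-1}.$$
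So the metrics of $T_n$ and $S_k$ agree on the vertex set of $A_{k-1}$, which contains $a$. Glue the two spaces along this set. We have the following bounds.

- The roots are within $3k^{-1/2}$ of each other.
- Every vertex of $S_k$ is within $(k-1)^{-3/2}$ of $A_{k-1}$, because its path to $a$ begins with a $(k-1)$-arm.
- By (E3), every vertex of $T_n$ is within $7k^{-1/2}$ of $A_{k-1}\cup\{o\}$.
- For good $v$, Proposition 6(a) gives $\gamma_k(v)\subset\pi(o,v)\cup\pi(o,a)$. So $v$ is within $3k^{-1/2}$ of $\rho_k(v)\in A_{k-1}$.

Hence
$$d_{\rm GHP}\big(T_n,(S_k,\nu)\big)\le16k^{-1/2}+n^{-1}\#\{v\text{ not good}\}.$$
The left side does not depend on $R$. Using Proposition 6(b) and letting $R\to\infty$, we see that for every $\eta>0$ it is likely to be at most $\eta$.

*Step 2: replacement of $\nu$ by $\bar\nu$.* Partition $S_k$ into the least possible number $m_k(\eta)$ of sets $Q_i$ of diameter at most $\eta$. Choose the partition as a function of $\mathcal F_k$ and $a$.

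By Step 1, if $k_1$ is large and $k\ge k_1$, then with probability close to one both $S_k$ and $S_{k_1}$ are within Gromov–Hausdorff distance $\eta/10$ of $T_n$. In that case $m_k(\eta)\le m_{k_1}(\eta/2)$, and the latter is tight by Lemma 8. Therefore
$$\lim_{z\to\infty}\limsup_k\limsup_n\mathbb P(m_k(\eta)>z)=0.\tag{10}$$

Put $\Delta=\sum_i(\nu(Q_i)-\bar\nu(Q_i))^2$ and
$$\Phi(a,u,u')=\sum_i\big(\mathbf 1_{Q_i}(u)-\bar\nu(Q_i)\big)\big(\mathbf 1_{Q_i}(u')-\bar\nu(Q_i)\big).$$
Then $|\Phi|\le2$ and $\mathbb E\Delta=\mathbb E\,\Phi(\rho_k(V_1),\rho_k(V_2),\rho_k(V_3))$.

Given $\mathcal F_k$, the function $\Phi$ has mean zero at three independent uniform vertices of $A_k$. By Lemma 3(a), the conditional law of the three projections is within total variation distance $3\mathbb P(D^c\mid\mathcal F_k)+3/N_k$ of that law. So
$$\mathbb E\Delta\le12\,\mathbb P(D^c)+12\,\mathbb E[1/N_k].$$

By Cauchy–Schwarz, the Prokhorov distance between $\nu$ and $\bar\nu$ is at most $\eta+\sqrt{m_k(\eta)\Delta}$. By (10) and Proposition 6(c), it is likely to be at most $2\eta$.

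This proves the convergence. The limit is a real tree because it is a Gromov–Hausdorff limit of trees whose edge lengths tend to zero.

### Part 4 and the maximal hopcount

Fix $n$ and take $f_n(x)=(x/n)^s$. As $s\to\infty$, the probability that every geodesic is an MST path tends to one, by the characterisation in the proof of Lemma 7. So we can choose $s_n\ge n$ such that $T_n$ equals the MST with high probability. The limits in parts 1 and 3 are the same for all models with $c=\infty$. Part 4 now follows from the convergence of the MST to $\mathscr M$ [4, Theorem 1.1].

Finally, on $\mathcal E$, the part of any geodesic between its first and last visits to $A_{k-1}$ lies in $A_k$, by (E2). The rest has at most $14k^{-1/2}n^{1/3}$ edges, by (E3).

If $A_k$ has surplus $\sigma$, a path in $A_k$ uses at most $\sigma$ edges outside a fixed breadth-first spanning tree. So it has at most $(\sigma+1)(2\operatorname{diam}A_k+1)$ edges. For fixed $k$ this is $O_{\mathbb P}(n^{1/3})$, by (F2) and (F3). Since $\mathcal E$ is likely, the last assertion of the theorem follows. ∎

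## 6. Proof of Corollary 2

(a) Suppose $s_n=o(n^{1/3})$. Then (1) gives the CLT, and also
$$H_n=O_{\mathbb P}\big(s_n\log(n/s_n^3)\big)=o_{\mathbb P}(n^{1/3}).$$
On the other hand, $n^{-1/3}|\tau(1,2)|\Rightarrow\mathcal H_\infty>0$. So the probability of agreement tends to zero.

Otherwise $s_n/n^{1/3}\to c\in(0,\infty]$ along a subsequence. By Theorem 1, $\mathcal H_c$ is positive and nondegenerate, so it is not Gaussian. The convergence of types theorem rules out a CLT under any normalisation. The statements about agreement follow from part 2 of Theorem 1 and the previous paragraph, applied along subsequences.

(b) Let $c_i\in(0,\infty)$ tend to $c\in[0,\infty]$. Use the weights $E^{s_n}$, with $s_n=c_in^{1/3}$ for $n_i\le n<n_{i+1}$. By Theorem 1, we can choose $n_i$ growing so fast that $s_n\to\infty$ and that, at $n=n_i$, each probability or law under consideration is within $1/i$ of its limit for the parameter $c_i$. Laws are compared in the Prokhorov metric, and they include the law of
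$$\frac{n^{-1/3}H_n-3c_i\log(1/c_i)}{c_i\sqrt{3\log(1/c_i)}}\tag{11}$$
when $c_i<1$.

If $c>0$, Theorem 1 applied to this sequence gives continuity at $c$. If $c=0$, part (a) gives $q(c_i)\to0$. In that case (11) is exactly the normalised hopcount in (1), which gives the Gaussian limit. ∎
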